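\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\dJ}{d_{J_1}}
\newcommand{\dM}{d_{M_1}}
\newcommand{\TV}{\operatorname{TV}}

\title{Weak Convergence of Stochastic Integrals in the $J_1$ and $M_1$ Topologies: A Short Proof by Regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

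\begin{abstract}
We give a short proof of the theorem of S\o jmark and Wunderlich on the weak continuity of It\^o integration in Skorokhod's $J_1$ and $M_1$ topologies, in its full generality. Instead of discretising the integrand, we replace it by its moving average. Integration by parts turns the resulting integral into a functional of the two paths that is continuous everywhere, for the same reason in both topologies. The error is described by one identity: it is the integral of a uniformly small process, plus finitely many averaged products of consecutive increments. These are exactly the two quantities controlled by the hypotheses of the theorem.
\end{abstract}

\section{Introduction}

This note is about passing to the limit in It\^o integrals on the space $\D_{\R^d}$ of c\`adl\`ag paths $[0,\infty)\to\R^d$. Let $\rho$ be one of the Skorokhod metrics $\dJ$ and $\dM$, recalled in Appendix~\ref{app:top}. Given semimartingales $X^n$ and adapted c\`adl\`ag processes $H^n$ that converge jointly in law to $X$ and $H$, one wants to conclude that $X$ is a semimartingale and that
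\begin{equation}\label{eq:intro}
\Bigl(X^n,\int_0^\bullet H^n_{s-}\diff X^n_s\Bigr)\;\Rightarrow\;\Bigl(X,\int_0^\bullet H_{s-}\diff X_s\Bigr)\quad\text{on }(\D_{\R^{2d}},\rho).
\end{equation}
S\o jmark \& Wunderlich \cite[Thm.~2.6]{SW} established this for both topologies under two hypotheses. The first, \eqref{GD}, gives uniform control of the integrators. The second, \eqref{AVCI}, prevents a large move of the integrand from being followed at once by a large move of the integrator. Our purpose is to give a simpler proof of their theorem.

\subsection{Earlier proofs}

When the pairs $(H^n,X^n)$ converge in $(\D_{\R^{2d}},\dJ)$, the result is classical and due to Jakubowski, M\'emin \& Pag\`es \cite{JMP} and Kurtz \& Protter \cite{KP}. Jakubowski \cite{J} introduced the condition on consecutive increments and used it to treat other topologies. As explained in \cite[Sect.~1.1]{SW}, he noted that $M_1$ is among them, without giving the details. Wunderlich \cite{W} has since studied what happens when this condition is dropped.

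The only proof of the full theorem that we know of is the one in \cite{SW}, which builds on \cite{J}. It discretises the integrand twice: along a deterministic grid, and along a refinement of that grid by stopping times. The comparison of the two discretisations under \eqref{AVCI} is quoted from \cite{J}. The convergence of the Riemann sums uses a Skorokhod representation and a separate argument for each topology. For $M_1$, this is an explicit construction of parametric representations followed by an induction over the jumps of the integrand; for $J_1$, it is quoted from \cite{KP}.

\subsection{Regularisation in place of discretisation}

We approximate $H_{t-}$ by the moving average $H^\delta_t=\delta^{-1}\int_{t-\delta}^tH_s\diff s$. This simplifies both halves of the argument.

First, $\int H^\delta\diff X$ has the form $aX+b$, where $a$ and $b$ are continuous paths depending continuously on $(H,X)$. Such an affine change respects time changes and parametric representations alike. Hence the continuous mapping theorem applies directly, in every dimension and for both topologies. The grid, the Skorokhod representation and the convergence theory for simple integrals are no longer needed.

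Second, the error can be computed. We use one sequence of stopping times, independent of $\delta$, and cut each increment $H_{t-}-H_s$ at the last of these times before $t$. This gives the identity \eqref{eq:identity}, to which \eqref{GD} and \eqref{AVCI} apply as they stand.

Several ingredients are borrowed. Up to a convention at time zero, $\int H^\delta\diff X$ is the approximation that defines the forward integral of Russo \& Vallois \cite{RV}; its affine form appears in Bandini \& Russo \cite[Sect.~2]{BR}. For Wiener integrators, mollifying the integrand and integrating by parts is an established route to limit theorems, see \cite{Ben}, \cite[Lem.~2.1]{DGT} and \cite{KaPa}. There the error is handled by the It\^o isometry, which is of no use under the present hypotheses. Approximation along exit times goes back to Bichteler \cite{Bi} and is used in \cite{KP}, and the idea of playing the number of oscillations against the size of consecutive increments is from \cite{J}. The semimartingale property of the limit is proved as in \cite{JMP,SW}. To our knowledge, what is new is the identity \eqref{eq:identity} and the resulting proof by regularisation for discontinuous integrators.

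\subsection{Overview of the paper}

Section~\ref{sec:results} states the theorem and the auxiliary results, and Section~\ref{sec:proofs} proves all of them. No result of \cite{SW,J,JMP,KP} is assumed. The textbook facts that we use are stated in Appendices~\ref{app:top} and~\ref{app:tools}, as (S1)--(S4) and (B1)--(B5).

\section{Convergence of stochastic integrals}\label{sec:results}

All filtrations satisfy the usual conditions, and generated filtrations are augmented accordingly. We use the maximum norm on $\R^d$ and put $|z|^*_T=\sup_{t\le T}|z(t)|$. Products of vectors are taken coordinate by coordinate, and so is the integral $(K\cdot X)_t=\int_{(0,t]}K_s\diff X_s$.

\subsection{The two hypotheses}

For each $n\ge1$, let $X^n$ be a semimartingale and $H^n$ an adapted c\`adl\`ag process, both $\R^d$-valued, on a filtered probability space $(\Omega^n,\mathcal F^n,\mathbb F^n,\Pro^n)$. The following definitions are those of \cite{SW}.

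\begin{defi}[Asymptotically vanishing consecutive increments]
For $h,x\in\D_{\R^d}$, let $\hat w^T_\delta(h,x)$ be the supremum of
\[
|h^{(i)}(t)-h^{(i)}(s)|\wedge|x^{(i)}(u)-x^{(i)}(t)|
\]
over $1\le i\le d$ and $0\le s<t<u\le s+\delta\le T$. The condition is
\begin{equation}\label{AVCI}\tag{AVCI}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pro^n\bigl(\hat w^T_\delta(H^n,X^n)>\gamma\bigr)=0\quad\text{for all }\gamma,T>0.
\end{equation}
\end{defi}

\begin{defi}[Good decompositions]
The $X^n$ have good decompositions if $X^n=M^n+A^n$, with $M^n$ a local martingale and $A^n$ adapted and of finite variation, in such a way that
\begin{equation}\label{GD}\tag{GD}
\lim_{R\to\infty}\limsup_{n\to\infty}\Pro^n\bigl(\TV_{[0,T]}(A^n)>R\bigr)=0,\qquad
\limsup_{n\to\infty}\E^n\bigl[|\Delta M^n_{T\wedge\tau^n_c}|\bigr]<\infty
\end{equation}
for all $T,c>0$, where $\tau^n_c=\inf\{t>0:|M^n|^*_t\ge c\}$. As usual $A^n_0=0$; we only use that $(A^n_0)_{n\ge1}$ is tight.
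\end{defi}

Condition \eqref{GD} enters only through the quantity
\[
\beta_T(\lambda)=\limsup_{n\to\infty}\;\sup_{i,K}\;\Pro^n\bigl(|K\cdot X^{n,(i)}|^*_T>\lambda\bigr),
\]
where $1\le i\le d$ and $K$ ranges over the real $\mathbb F^n$-predictable processes with $|K|\le1$. Part (a) below is a form of Stricker's predictable uniform tightness \cite{St}.

\begin{prop}[Consequences of good decompositions]\label{prop:GD}
Assume \eqref{GD} and $(H^n,X^n)\Rightarrow(H,X)$ on $(\D_{\R^d},\dM)^2$. Then
\begin{enumerate}[(a)]
\item $\beta_T(\lambda)\to0$ as $\lambda\to\infty$, for every $T>0$;
\item $X$ is a semimartingale for the filtration generated by $(H,X)$.
\end{enumerate}
\end{prop}

\subsection{The weak convergence theorem}

\begin{theorem}[{Weak continuity of It\^o integrals, \cite[Thm.~2.6]{SW}}]\label{thm:main}
Let $\rho,\tilde\rho\in\{\dJ,\dM\}$. Assume \eqref{GD}, \eqref{AVCI} and
\[
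(H^n,X^n)\Rightarrow(H,X)\quad\text{on }(\D_{\R^d},\tilde\rho)\times(\D_{\R^d},\rho).
\]
Then $X$ is a semimartingale for the filtration generated by $(H,X)$, and \eqref{eq:intro} holds. If $(H^n,X^n)\Rightarrow(H,X)$ also on $(\D_{\R^{2d}},\rho)$, then
\begin{equation}\label{eq:triple}
\Bigl(H^n,X^n,\int_0^\bullet H^n_{s-}\diff X^n_s\Bigr)\;\Rightarrow\;\Bigl(H,X,\int_0^\bullet H_{s-}\diff X_s\Bigr)\quad\text{on }(\D_{\R^{3d}},\rho).
\end{equation}
\end{theorem}

\subsection{Regularised integrals}

Extend each $h\in\D_{\R^d}$ by $h(s)=h(0)$ for $s<0$. For $\delta\in(0,1]$ and $x\in\D_{\R^d}$, put $h^\delta(t)=\delta^{-1}\int_{t-\delta}^th(s)\diff s$ and
\begin{equation}\label{eq:I}
I_\delta(h,x)(t)=h^\delta(t)x(t)-h(0)x(0)-\frac1\delta\int_0^t\bigl(h(s)-h(s-\delta)\bigr)x(s)\diff s.
\end{equation}
If $H$ is adapted and c\`adl\`ag, then $H^\delta$ is adapted and locally Lipschitz. For any semimartingale $X$, integration by parts (B1) therefore gives $I_\delta(H,X)=H^\delta\cdot X$.

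\begin{prop}[Continuity of regularised integrals]\label{prop:cont}
For $\rho\in\{\dJ,\dM\}$ and fixed $\delta$, the following maps are continuous:
\begin{align*}
(\D_{\R^d},\dM)\times(\D_{\R^d},\rho)&\to(\D_{\R^{2d}},\rho), &(h,x)&\mapsto\bigl(x,I_\delta(h,x)\bigr),\\
(\D_{\R^{2d}},\rho)&\to(\D_{\R^{3d}},\rho), &(h,x)&\mapsto\bigl(h,x,I_\delta(h,x)\bigr).
\end{align*}
\end{prop}

The error can be studied one coordinate at a time. For $h\in\D_\R$ and $\varepsilon>0$, define the exit times
\begin{equation}\label{eq:exit}
\sigma_0=0,\qquad\sigma_{k+1}=\inf\{t>\sigma_k:|h(t)-h(\sigma_k)|>\varepsilon\}.
\end{equation}
If $\sigma_{k+1}<\infty$, right-continuity gives $\sigma_{k+1}>\sigma_k$ and $|h(\sigma_{k+1})-h(\sigma_k)|\ge\varepsilon$. Since $h$ has left limits, $\sigma_k\to\infty$. Let $N^T_\varepsilon(h)$ be the number of $k\ge1$ with $\sigma_k\le T$.

\begin{prop}[The error of regularisation]\label{prop:error}
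Let $X$ be a real semimartingale, $H$ a real adapted c\`adl\`ag process, $\varepsilon>0$ and $\delta\in(0,1]$. Let $\sigma_k$ be the exit times \eqref{eq:exit} of $H$. There is a predictable process $K$ with $|K|\le1$ such that, almost surely, for all $t\ge0$,
\begin{equation}\label{eq:identity}
\begin{split}
(H_-\cdot X)_t-I_\delta(H,X)_t={}&2\varepsilon\,(K\cdot X)_t\\
&+\sum_{k\ge1:\,\sigma_k<t}\frac1\delta\int_{\sigma_k-\delta}^{\sigma_k}(H_{\sigma_k}-H_s)\bigl(X_{(s+\delta)\wedge\sigma_{k+1}\wedge t}-X_{\sigma_k}\bigr)\diff s.
\end{split}
\end{equation}
Consequently, for every $T>0$,
\begin{equation}\label{eq:bound}
\bigl|H_-\cdot X-I_\delta(H,X)\bigr|^*_T\le2\varepsilon\,|K\cdot X|^*_T+2N^T_\varepsilon(H)\bigl(|H|^*_T\vee|X|^*_T\bigr)\,\hat w^{T+1}_\delta(H,X).
\end{equation}
\end{prop}

\begin{example}
Take $H=\ind_{[1-\alpha,\infty)}$ and $X=\ind_{[1,\infty)}$ with $0<\alpha<\delta$, and let $\varepsilon<1$. For $t\ge1$, the It\^o integral equals $1$ and the regularised integral equals $\alpha/\delta$. The sum in \eqref{eq:identity} has one term, equal to $1-\alpha/\delta$. It therefore accounts for the whole error in the situation that \eqref{AVCI} is designed to exclude.
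\end{example}

The factor in front of $\hat w$ in \eqref{eq:bound} does not depend on $\delta$, and the next lemma controls it.

\begin{lem}[Tightness of the number of exits]\label{lem:exits}
If $Y^n\Rightarrow Y$ on $(\D_\R,\dM)$, then the sequences $|Y^n|^*_T$ and $N^T_\varepsilon(Y^n)$ are tight, for all $T,\varepsilon>0$.
\end{lem}

\section{Proofs of the results from Section \ref{sec:results}}\label{sec:proofs}

We begin with the error identity and finish with the theorem.

\subsection{The error of regularisation}

\begin{proof}[Proof of Proposition \ref{prop:error}]
The $\sigma_k$ are stopping times. Put $U_0=V_0=0$, and for $t\in(\sigma_k,\sigma_{k+1}]$ write
\[
H_{t-}-H^\delta_t=\underbrace{\frac1\delta\int_{t-\delta}^t(H_{t-}-H_{s\vee\sigma_k})\diff s}_{U_t}+\underbrace{\frac1\delta\int_{t-\delta}^t(H_{s\vee\sigma_k}-H_s)\diff s}_{V_t}.
\]
Both $U$ and $V$ are adapted and left-continuous, hence predictable. For $s<t$, the values $H_{t-}$ and $H_{s\vee\sigma_k}$ lie within $\varepsilon$ of $H_{\sigma_k}$. So $|U|\le2\varepsilon$, and we take $K=U/(2\varepsilon)$.

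It remains to integrate $V$. It vanishes on $(0,\sigma_1]$, because $H_s=H_0$ for $s<0$. Fix $k\ge1$, work on $\{\sigma_k<\infty\}$, and set
\[
g(s)=\delta^{-1}(H_{\sigma_k}-H_s)\ind_{(\sigma_k-\delta,\sigma_k)}(s).
\]
For $u\in(\sigma_k,\sigma_{k+1}]$ we have $V_u=\int_{u-\delta}^\infty g(s)\diff s$. This expression is known at time $\sigma_k$ and is Lipschitz in $u$, with derivative $-g(u-\delta)$. Hence (B1) gives, for $t>\sigma_k$ and $b=\sigma_{k+1}\wedge t$,
\begin{align*}
\int_{(\sigma_k,b]}V_u\diff X_u&=(X_b-X_{\sigma_k})\int_{b-\delta}^\infty g(s)\diff s+\int_{\sigma_k}^b(X_u-X_{\sigma_k})\,g(u-\delta)\diff u\\
&=\int_{\sigma_k-\delta}^{\sigma_k}g(s)\bigl(X_{(s+\delta)\wedge b}-X_{\sigma_k}\bigr)\diff s.
\end{align*}
Summing over $k$ proves \eqref{eq:identity}.

For $t\le T$, the sum in \eqref{eq:identity} has at most $N^T_\varepsilon(H)$ terms. Each is an average of products $(H_{\sigma_k}-H_s)(X_u-X_{\sigma_k})$ with $s<\sigma_k<u\le s+\delta$ and $u\le T$. A negative $s$ may be replaced by $0$ without changing the product or these inequalities. The smaller factor is thus at most $\hat w^{T+1}_\delta(H,X)$ in absolute value, and the larger is at most $2(|H|^*_T\vee|X|^*_T)$. This proves \eqref{eq:bound}.
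\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exits}]
By (S4), it suffices to bound the two functionals on compact sets, and hence along any sequence $h_n\to h$ in $M_1$. For $|h_n|^*_T$, this is (S3).

Let $S>T$ be a continuity point of $h$, and fix one parametric representation $(v,q)$ of $h$ on $[0,S]$. For large $n$, there are parametric representations $(u_n,r_n)$ of $h_n$ and $(v_n,q_n)$ of $h$ with $|u_n-v_n|^*_1\le\varepsilon/4$. The function $u_n$ makes $N^T_\varepsilon(h_n)$ successive increments of size at least $\varepsilon$, so $v_n$ makes as many of size at least $\varepsilon/2$. So does $v$, since $(v,q)$ and $(v_n,q_n)$ visit the same points in the same order. By uniform continuity of $v$, each such increment uses a parameter interval of length at least some $\theta>0$ independent of $n$. Thus $N^T_\varepsilon(h_n)\le1/\theta$.
\end{proof}

\subsection{Continuity of regularised integrals}

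\begin{proof}[Proof of Proposition \ref{prop:cont}]
Let $(h_n,x_n)\to(h,x)$ in the domain of either map. Put $z_n=x_n$ for the first map and $z_n=(h_n,x_n)$ for the second, so that $z_n\to z$ for $\rho$. In both cases, (S3) shows that $h_n$ and $x_n$ are uniformly bounded on compacts, and converge at $0$ and almost everywhere. By bounded convergence, both $h_n^\delta$ and the Lebesgue integral in \eqref{eq:I} converge locally uniformly.

The image of $(h_n,x_n)$ is therefore $a_nz_n+b_n$, and that of $(h,x)$ is $az+b$, for continuous matrix-valued functions $a_n\to a$ and continuous vector-valued functions $b_n\to b$, both converging locally uniformly. Since $(a_n-a)z_n+(b_n-b)\to0$ locally uniformly, by (S1) we only have to show that $az_n+b\to az+b$ for $\rho$.

Fix a continuity point $T>0$ of $z$ and work on $[0,T]$. By (S2), there are pairs $(u_n,r_n)$ and $(v_n,q_n)$ whose uniform distance tends to zero, of the following kind. For $M_1$, they are parametric representations of $z_n$ and $z$. For $J_1$, they are $(z_n\circ\lambda_n,\lambda_n)$ and $(z,\mathrm{id})$, with $\lambda_n$ a time change. The substitution
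\[
(u,r)\;\longmapsto\;\bigl(a(r)u+b(r),\,r\bigr)
\]
turns them into pairs of the same kind for $az_n+b$ and $az+b$. For $J_1$ this is clear. For $M_1$ it holds because $a$ and $b$ are continuous: for any path $y$, the segment from $y(t-)$ to $y(t)$ is mapped affinely onto the segment from $(ay+b)(t-)$ to $(ay+b)(t)$, with its orientation.

Finally, $a$ and $b$ are uniformly continuous on $[0,T]$, and $|v_n|\le|z|^*_T$. So the uniform distance between the new pairs also tends to zero. This holds for all but countably many $T$, and the claim follows from \eqref{eq:metric}.
\end{proof}

\subsection{Consequences of good decompositions}

\begin{proof}[Proof of Proposition \ref{prop:GD}]
(a) Fix $i$ and $c>0$, and let $L$ be $M^{n,(i)}-M^{n,(i)}_0$ stopped at $T\wedge\tau^n_c$. Then $|L|^*_\infty\le2c+|\Delta M^n_{T\wedge\tau^n_c}|$. If $|K|\le1$, then $[K\cdot L]\le[L]$, so the two halves of Davis' inequality (B3) give $\E^n[|K\cdot L|^*_\infty]\le C^2\,\E^n[|L|^*_\infty]$. By Markov's inequality,
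\begin{align*}
\Pro^n\bigl(|K\cdot X^{n,(i)}|^*_T>2\lambda\bigr)\le{}&\Pro^n\bigl(\TV_{[0,T]}(A^n)>\lambda\bigr)+\Pro^n\bigl(|M^n|^*_T\ge c\bigr)\\
&+\frac{C^2}{\lambda}\Bigl(2c+\E^n\bigl[|\Delta M^n_{T\wedge\tau^n_c}|\bigr]\Bigr).
\end{align*}
The right-hand side does not depend on $i$ or $K$. The variables $|M^n|^*_T\le|X^n|^*_T+|A^n|^*_T$ are tight, by Lemma~\ref{lem:exits} and \eqref{GD}. Now take $\limsup_n$, let $\lambda\to\infty$, and then let $c\to\infty$.

(b) Put $Z=(H,X)$, and let $D$ be the co-countable set of times at which $Z$ is almost surely continuous. By (a) and the Bichteler--Dellacherie theorem (B4), it suffices to prove
\begin{equation}\label{eq:BD}
\Pro(|S|>\lambda)\le\beta_{T+1}(\lambda)\quad\text{for every sum}\quad S=\sum_{j=1}^m\xi_j\bigl(X^{(i)}_{t_j}-X^{(i)}_{t_{j-1}}\bigr)
\end{equation}
as in (B4), with times in $[0,T]$.

Suppose first that the $t_j$ lie in $D\cap[0,T+1]$, and that each $\xi_j$ is a continuous function, bounded by $1$, of finitely many $Z_s$ with $s\in D\cap[0,t_{j-1}]$. The same sum formed from $(H^n,X^n)$ converges in law to $S$, by (S3). It equals $(K\cdot X^{n,(i)})_{T+1}$ for a predictable $K$ with $|K|\le1$. So \eqref{eq:BD} follows from the portmanteau theorem.

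The inequality in \eqref{eq:BD} is preserved under limits in probability, and two such limits reach a general $S$. By right-continuity of $X$, we may first replace the $t_j$ by slightly larger times $t_j'\in D$. Each $\xi_j$ is then almost surely equal to a variable measurable for
\[
\sigma(Z_s:s\le t'_{j-1})=\sigma(Z_s:s\in D,\ s\le t'_{j-1}).
\]
It is therefore an $L^1$ limit of continuous functions of the kind just considered.
\end{proof}

\subsection{Weak continuity of stochastic integrals}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (S1), the joint convergence also holds with $\dM$ in either factor. In particular, $X$ is a semimartingale by Proposition~\ref{prop:GD}. Put $Y^n=X^n$ and $Y=X$ to prove \eqref{eq:intro}, and put $Y^n=(H^n,X^n)$ and $Y=(H,X)$ to prove \eqref{eq:triple}. We check the three conditions of the approximation theorem (B5).

\emph{Step 1.} For fixed $\delta$, Proposition~\ref{prop:cont} and the continuous mapping theorem give
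\[
\bigl(Y^n,I_\delta(H^n,X^n)\bigr)\Rightarrow\bigl(Y,I_\delta(H,X)\bigr)\quad\text{for }\rho.
\]

\emph{Step 2.} As $\delta\downarrow0$, we have $H^\delta_t\to H_{t-}$ for every $t>0$, and $|H^\delta_t|\le\sup_{s<t}|H_s|$. By dominated convergence (B2), $I_\delta(H,X)\to H_-\cdot X$ uniformly on compacts in probability. By (S1), $(Y,I_\delta(H,X))\Rightarrow(Y,H_-\cdot X)$ for $\rho$.

\emph{Step 3.} By (S1) again, it remains to show that, for all $T,\eta>0$,
\begin{equation}\label{eq:uniform}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pro^n\Bigl(\bigl|H^n_-\cdot X^n-I_\delta(H^n,X^n)\bigr|^*_T>2\eta\Bigr)=0.
\end{equation}
This can be checked for each coordinate, so let $d=1$. Fix $\varepsilon>0$. The variables
\[
\Gamma_n=2N^T_\varepsilon(H^n)\bigl(|H^n|^*_T\vee|X^n|^*_T\bigr)
\]
are tight by Lemma~\ref{lem:exits}. For any $R>0$, the bound \eqref{eq:bound} shows that the $\limsup$ in \eqref{eq:uniform} is at most
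\[
\beta_T\Bigl(\frac{\eta}{2\varepsilon}\Bigr)+\sup_n\Pro^n(\Gamma_n>R)+\limsup_{n\to\infty}\Pro^n\Bigl(\hat w^{T+1}_\delta(H^n,X^n)>\frac\eta R\Bigr).
\]
Let $\delta\downarrow0$, then $R\to\infty$, then $\varepsilon\downarrow0$. The third term vanishes by \eqref{AVCI}, the second by tightness, and the first by Proposition~\ref{prop:GD}(a).
\end{proof}

\appendix

\section{Appendix: The two topologies}\label{app:top}

Let $z,z'$ be c\`adl\`ag paths on $[0,T]$. A time change is an increasing homeomorphism $\lambda$ of $[0,T]$, and
\[
\dJ^T(z,z')=\inf_\lambda\;|z\circ\lambda-z'|^*_T\vee|\lambda-\mathrm{id}|^*_T.
\]
The completed graph of $z$ consists of the points $(y,t)$ with $y$ on the segment from $z(t-)$ to $z(t)$, where $z(0-)=z(0)$. It is ordered first by time and then along each segment. A parametric representation of $z$ is a continuous nondecreasing map $(u,r)$ from $[0,1]$ onto the completed graph. The (strong) $M_1$ distance is
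\[
\dM^T(z,z')=\inf\;|u-u'|^*_1\vee|r-r'|^*_1,
\]
the infimum being over parametric representations of $z$ and $z'$. On $[0,\infty)$, both metrics are defined by
\begin{equation}\label{eq:metric}
\rho(z,z')=\int_0^\infty e^{-T}\bigl(\rho^T(z,z')\wedge1\bigr)\diff T.
\end{equation}
We use the following facts, for which see \cite[Sect.~3.3 and Chs.~11--12]{Wh}.
\begin{enumerate}[({S}1)]
\item $\dM(z,z')\le\dJ(z,z')\le|z-z'|^*_T+e^{-T}$ for every $T>0$.
\item If $z_n\to z$ for $\rho$, then $\rho^T(z_n,z)\to0$ at every continuity point $T>0$ of $z$.
\item If $z_n\to z$ for $\rho$, then so does any subset of the coordinates. Moreover $\sup_n|z_n|^*_T<\infty$ for every $T$, and $z_n(t)\to z(t)$ at $t=0$ and at every continuity point of $z$.
\item Both topologies are Polish, with Borel sets generated by the evaluations. In particular, weakly convergent sequences of laws are tight.
\end{enumerate}

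\section{Appendix: Textbook results}\label{app:tools}

Processes in (B1)--(B4) are real-valued.
\begin{enumerate}[({B}1)]
\item \emph{Integration by parts} \cite[Ch.~II, Sect.~6]{P}. Let $X$ be a semimartingale and $\sigma$ a stopping time. Let $V\ind_{[\sigma,\infty)}$ be adapted, with $V$ continuous and of locally finite variation on $[\sigma,\infty)$. Then, almost surely, for all finite $b\ge\sigma$,
\[
\int_{(\sigma,b]}V_u\diff X_u=V_b(X_b-X_\sigma)-\int_\sigma^b(X_u-X_\sigma)\diff V_u.
\]
This is the product rule for $V\ind_{[\sigma,\infty)}$ and $X-X_{\bullet\wedge\sigma}$, whose covariation is zero.

\item \emph{Dominated convergence} \cite[Ch.~IV, Thm.~32]{P}. If predictable processes $K^m$ converge pointwise to $K$ and are dominated by one locally bounded predictable process, then $K^m\cdot X\to K\cdot X$ uniformly on compacts in probability, for every semimartingale $X$.

\item \emph{Davis' inequality} \cite[Ch.~IV, Thm.~48]{P}. There is a universal constant $C$ such that every local martingale $L$ with $L_0=0$ satisfies
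\[
C^{-1}\,\E\bigl[[L]_\infty^{1/2}\bigr]\le\E\bigl[|L|^*_\infty\bigr]\le C\,\E\bigl[[L]_\infty^{1/2}\bigr].
\]

\item \emph{The Bichteler--Dellacherie theorem} \cite[Ch.~VIII, Thm.~80]{DM}. An adapted c\`adl\`ag process $X$ is a semimartingale if, for each $T>0$, the sums $\sum_{j=1}^m\xi_j(X_{t_j}-X_{t_{j-1}})$ form a tight family. Here $0\le t_0<\dots<t_m\le T$ are deterministic, and $\xi_j$ is $\mathcal F_{t_{j-1}}$-measurable with $|\xi_j|\le1$.

\item \emph{The approximation theorem} \cite[Thm.~3.2]{Bil}. For random elements of a separable metric space with metric $\rho$, suppose that $W_{n,\delta}\Rightarrow W_\delta$ as $n\to\infty$ for each $\delta$, that $W_\delta\Rightarrow W$ as $\delta\downarrow0$, and that
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pro^n\bigl(\rho(W_{n,\delta},W_n)>\eta\bigr)=0\quad\text{for all }\eta>0.
\]
Then $W_n\Rightarrow W$.
\end{enumerate}

\begin{thebibliography}{99}
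\bibitem{BR} E.~Bandini and F.~Russo. Weak Dirichlet processes with jumps. \emph{Stochastic Process. Appl.} 127 (2017), 4139--4189.
\bibitem{Ben} A.~Bensoussan. Stochastic Navier--Stokes equations. \emph{Acta Appl. Math.} 38 (1995), 267--304.
\bibitem{Bi} K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales. \emph{Ann. Probab.} 9 (1981), 49--89.
\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.
\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz and R.~Temam. Local martingale and pathwise solutions for an abstract fluids model. \emph{Physica D} 240 (2011), 1123--1144.
\bibitem{DM} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{J} A.~Jakubowski. Convergence in various topologies for stochastic integrals driven by semimartingales. \emph{Ann. Probab.} 24 (1996), 2141--2153.
\bibitem{JMP} A.~Jakubowski, J.~M\'emin and G.~Pag\`es. Convergence en loi des suites d'int\'egrales stochastiques sur l'espace $\mathbb D^1$ de Skorokhod. \emph{Probab. Theory Related Fields} 81 (1989), 111--137.
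\bibitem{KaPa} K.~H.~Karlsen and P.~H.~C.~Pang. Convergence of stochastic integrals with applications to transport equations and conservation laws with noise. arXiv:2404.16157.
\bibitem{KP} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.
\bibitem{P} P.~Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2005.
\bibitem{RV} F.~Russo and P.~Vallois. The generalized covariation process and It\^o formula. \emph{Stochastic Process. Appl.} 59 (1995), 81--104.
\bibitem{SW} A.~S\o jmark and F.~Wunderlich. Weak convergence of stochastic integrals on Skorokhod space in Skorokhod's $J_1$ and $M_1$ topologies. arXiv:2309.12197.
\bibitem{St} C.~Stricker. Lois de semimartingales et crit\`eres de compacit\'e. \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 209--217.
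\bibitem{Wh} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\bibitem{W} F.~Wunderlich. Relative compactness of It\^o integrals on the M1 Skorokhod space with identification of limits. arXiv:2508.21624.
\end{thebibliography}

\end{document}
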